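# Two pigeonhole arguments for the complexity of linear discrepancy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Nikolov proved that deciding whether a rational matrix has linear discrepancy at most $t$ is NP-hard and lies in $\Pi_2$. We give a short elementary proof in which each half is one application of the pigeonhole principle. The reduction outputs a matrix with only two rows, so it also answers their question about matrices with a constant number of rows. A separate section shows that the two-row problem is in fact $\Pi_2$-complete.

## 1. Introduction

For an $m\times n$ matrix $A$ and $w\in[0,1]^n$, put

$$
f_A(w)=\min_{x\in\{0,1\}^n}\|Aw-Ax\|_\infty,
\qquad
\operatorname{lindisc}(A)=\max_{w\in[0,1]^n}f_A(w).
$$

This is the *linear discrepancy* of Lovász, Spencer and Vesztergombi [LSV86]. Let LDS be the following problem: given a rational matrix $A$ and a rational number $t$, written in binary, decide whether $\operatorname{lindisc}(A)\le t$.

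**Theorem 1 (Li and Nikolov [LN20]).** *LDS is NP-hard and belongs to $\Pi_2$.*

### Previous proofs

Li and Nikolov first show that $f_A$ has a maximizer of polynomial bit length. They set up a linear program with a constraint for each of the $2^n$ roundings and invoke the size bounds of linear programming theory. This gives membership in $\Pi_2$. For hardness they reduce from monotone not-all-equal 3-SAT. The reduction also depends on the bit-length bound, which supplies a tiny gap between yes- and no-instances.

Manurangsi [Man21] proved that linear discrepancy is $\Pi_2$-hard to approximate within $9/8-\varepsilon$. His paper includes a direct NP-hardness proof that avoids the bit-length bound. It triples every column and attaches a $3\times3$ gadget, whose analysis checks three properties in each of three cases. For membership he cites [LN20]. Bennett and Ly [BL26] extend the same gadget to large $\ell_p$ norms and to the covering radius of lattices.

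Li and Nikolov also compute $\operatorname{lindisc}(A)$ in polynomial time for one row, and for a constant number of rows with bounded integer entries. They ask whether the bound on the entries can be removed, and suggest that $\tilde O(n^d)$ time should suffice for $d$ rows.

### What is new

Sections 2 and 3 prove Theorem 1 in full and are independent of each other. The only outside result they use is the NP-hardness of Partition.

- **Hardness (Section 2).** We write a Partition instance in two identical rows and append two columns. The proof rests on the fact that two numbers cannot meet three disjoint intervals. It needs no bit-length bound and no variable or clause gadgets.
- **Membership (Section 3).** We show that a witness with least denominator has a small denominator. The proof uses no linear programming, polyhedra or determinants.

Section 2 also answers the question of Li and Nikolov: unless $\mathrm P=\mathrm{NP}$, there is no polynomial-time algorithm even for two rows. Section 4, which is not needed for Theorem 1, sharpens this.

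**Theorem 2.** *LDS is $\Pi_2$-complete for nonnegative integer matrices with two rows.*

To my knowledge, no hardness result was known for any fixed number of rows. These results concern exact computation and do not subsume the inapproximability results of [Man21, BL26]. All reductions below are polynomial-time many-one reductions.

## 2. NP-hardness

A *subset sum* of $a_1,\dots,a_n$ is a number $\sum_{j\in J}a_j$ with $J\subseteq\{1,\dots,n\}$, possibly empty. The Partition problem asks, for positive integers $a_1,\dots,a_n$ with total $2T$, whether $T$ is a subset sum. It is NP-hard [Kar72]. By doubling the numbers, we may assume that $T$ is an integer. Set

$$
A=\begin{pmatrix}
a_1&\cdots&a_n&5T&0\\
a_1&\cdots&a_n&0&5T
\end{pmatrix}.
$$

**Proposition 3.** *$\operatorname{lindisc}(A)\le 2T$ if and only if $T$ is a subset sum.*

*Proof.* For $w\in[0,1]^{n+2}$, the point $y=Aw$ lies in $[0,7T]^2$. The points $Ax$ with $x$ binary are exactly the elements of the sets $\{s,\,s+5T\}^2$, where $s$ ranges over the subset sums.

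Since $0\le s\le 2T$, a number in $[0,7T]$ is within $2T$ of $s$ or of $s+5T$ exactly when it lies outside the open interval

$$
G_s=(s+2T,\ s+3T).
$$

Therefore

$$
f_A(w)\le 2T
\iff
\text{some subset sum } s \text{ has } y_1\notin G_s \text{ and } y_2\notin G_s. \tag{1}
$$

Suppose $T$ is a subset sum. So are $0$ and $2T$. The three intervals $G_0,G_T,G_{2T}$ are disjoint, so one of them contains neither $y_1$ nor $y_2$. By (1), $f_A(w)\le2T$ for every $w$.

Suppose $T$ is not a subset sum. Take

$$
y=\left(3T-\tfrac12,\ 4T+\tfrac12\right),
\qquad
w=\left(0,\dots,0,\tfrac{y_1}{5T},\tfrac{y_2}{5T}\right)\in[0,1]^{n+2},
$$

so that $y=Aw$. Every subset sum $s$ satisfies $0\le s\le T-1$ or $T+1\le s\le 2T$. In the first case $y_1\in G_s$, and in the second $y_2\in G_s$. By (1), $f_A(w)>2T$. ∎

This proves that LDS is NP-hard.

Giving each row a private column lets the target $y$ rule out certain values of that row. A related device appears in Haviv and Regev's reduction from group colouring to the lattice covering radius [HR12].

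## 3. Membership in $\Pi_2$

Let $(A,t)$ be an instance with $n$ columns. Multiply $A$ and $t$ by the product of the denominators of the entries of $A$. This takes polynomial time, so we may assume that $A$ is an integer matrix.

Let $K$ be the largest $\ell_1$ norm of a row of $A$, or $1$ if $A=0$, and write $f=f_A$. Call a positive integer $q$ a *denominator* of $w$ if $qw\in\mathbb Z^n$. Two facts are immediate from the definition of $f$:

- **(a)** $|f(v)-f(w)|\le K\|v-w\|_\infty$.
- **(b)** If $q$ is a denominator of $w$, then $qf(w)$ is an integer.

**Lemma 4.** *If $f(w)>t$ for some $w\in[0,1]^n$, then this holds for some $w\in[0,1]^n$ with a denominator $q\le(2K)^n$.*

*Proof.* By (a), some rational $w\in[0,1]^n$ has $f(w)>t$. Choose one with the least possible denominator $q$, and suppose that $q>(2K)^n$.

Cut $[0,1)^n$ into $(2K)^n$ half-open cubes of side $1/(2K)$. Two of the $q$ vectors $0,w,\dots,(q-1)w$ have their fractional parts in the same cube. Subtracting them gives an integer $q_1$ with $0<q_1<q$ and a vector $p_1\in\mathbb Z^n$ such that $\|q_1w-p_1\|_\infty<1/(2K)$.

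Put $q_2=q-q_1$ and $p_2=qw-p_1\in\mathbb Z^n$. Then $q_2w-p_2=-(q_1w-p_1)$, so

$$
\|q_iw-p_i\|_\infty<\frac1{2K}\qquad(i=1,2).
$$

Each coordinate of $p_i$ is an integer at distance less than $1$ from $[0,q_i]$. Hence $v_i=p_i/q_i$ lies in $[0,1]^n$. By (a), $q_if(v_i)>q_if(w)-\frac12$. Adding these two inequalities gives

$$
q_1f(v_1)+q_2f(v_2)>qf(w)-1.
$$

Both sides are integers by (b), so the left side is at least $qf(w)$. As $q_1+q_2=q$, some $i$ has $f(v_i)\ge f(w)>t$. But $v_i$ has the denominator $q_i<q$, a contradiction. ∎

By Lemma 4, $\operatorname{lindisc}(A)\le t$ if and only if

$$
\forall\, q\in\{1,\dots,(2K)^n\}\ \ \forall\, p\in\{0,\dots,q\}^n\ \ \exists\, x\in\{0,1\}^n:
\quad \|A(p-qx)\|_\infty\le qt .
$$

The quantified objects have $O(n^2\log(2K))$ bits. Their ranges and the final inequality can be checked in polynomial time. Hence LDS is in $\Pi_2$, and **the proof of Theorem 1 is complete.** ∎

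The pigeonhole step above is Dirichlet's argument for simultaneous approximation. Using simultaneous approximation to shrink numbers while preserving integer inequalities is an idea familiar from Frank and Tardos [FT87].

**Remark (0/1 matrices).** With two rows, large entries are unavoidable unless $\mathrm P=\mathrm{NP}$, by the algorithm in [LN20]. The reduction of Li and Nikolov instead uses many rows and 0/1 entries. This restriction is not part of Theorem 1, but Lemma 4 recovers it from their argument, with an explicit threshold.

Let $A$ be the incidence matrix of a 3-uniform hypergraph on $n$ vertices. If the hypergraph is not 2-colourable, then $f(\frac12,\dots,\frac12)=\frac32$. Otherwise, round each coordinate of $w$ to the nearest integer, breaking ties by a proper 0/1 colouring. No edge gets three errors all equal to $\frac12$ or all equal to $-\frac12$, so $f(w)<\frac32$. By (b), $f(w)\le\frac32-\frac1{2q}$ whenever $q$ is a denominator of $w$. Lemma 4 with $K=3$ now shows that the hypergraph is 2-colourable if and only if $\operatorname{lindisc}(A)\le\frac32-\frac12\cdot6^{-n}$.

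## 4. A supplement: $\Pi_2$-completeness for two rows

A different choice of the last two columns tests a whole interval of subset sums at once.

**Proposition 5.** *Let $a_1,\dots,a_n$ be positive integers with total $S$. Let $0\le L\le R$ be integers with $L+R=S$. Put $M=R+2S$, $c=R+1$, and*

$$
B=\begin{pmatrix}
a_1&\cdots&a_n&M&c\\
a_1&\cdots&a_n&c&M
\end{pmatrix}.
$$

*Then $\operatorname{lindisc}(B)\le S$ if and only if every integer in $[L,R]$ is a subset sum.*

*Proof.* The points $Bx$ with $x$ binary form four families, each indexed by the subset sums $s$:

$$
(s,s),\qquad (s+M+c,\ s+M+c),\qquad (s+M,\ s+c),\qquad (s+c,\ s+M).
$$

Say that a point *covers* $y$ if it is within $\ell_\infty$ distance $S$ of $y$. Let $y=Bw$ with $w\in[0,1]^{n+2}$. By symmetry we may assume $y_1\ge y_2$. Then

$$
0\le y_2\le y_1\le S+M+c,\qquad y_1-M\le y_2-c .
$$

Put $\alpha=y_2-c-S$ and $\beta=y_1-M+S$, so that $\beta-\alpha=y_1-y_2+1\ge1$. The displayed inequalities give the following.

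1. Some point of the first family covers $y$ exactly when $y_1\le2S$ (take $s=S$). This condition says $\beta\le L$.
2. Some point of the second family covers $y$ exactly when $y_2\ge M+c-S$ (take $s=0$). This condition says $\alpha\ge R$.
3. The point $(s+M,s+c)$ covers $y$ exactly when $\alpha\le s\le\beta$.

Suppose every integer in $[L,R]$ is a subset sum. If neither of the first two families covers $y$, then $\beta>L$ and $\alpha<R$. The integer $s=\max(L,\lceil\alpha\rceil)$ then lies in both $[L,R]$ and $[\alpha,\beta]$, so the third family covers $y$. Hence $\operatorname{lindisc}(B)\le S$.

Conversely, suppose an integer $k\in[L,R]$ is not a subset sum. Take $y_1=y_2=k+c+S-\frac12$. This point is $Bw$ when every coordinate of $w$ equals $y_1/(S+M+c)\in[0,1]$. Here $[\alpha,\beta]=[k-\frac12,k+\frac12]$, so none of the first three families covers $y$. Nor does the fourth, since it is the mirror image of the third and $y_1=y_2$. Hence $\operatorname{lindisc}(B)>S$. ∎

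It remains to show that the interval condition is $\Pi_2$-hard. Second-level hardness for intervals of subset sums is due to Eggermont and Woeginger [EW13]. We need the extra condition $L+R=S$, so we give a full proof, based on the textbook digit encoding of satisfiability.

*Proof of Theorem 2.* Membership was shown in Section 3. For hardness we reduce from the $\Pi_2$-complete problem of deciding sentences

$$
\forall u_1,\dots,u_r\ \exists v_1,\dots,v_h:\ \varphi,
$$

where $\varphi$ is a CNF formula with three literals per clause [Sto76, Wra76].

Add a variable $u_0$ and append the literal $u_0$ to every clause. Call an assignment *mixed* if each enlarged clause has both a true and a false literal. An assignment with $u_0=0$ is mixed exactly when it satisfies $\varphi$. Complementing all variables preserves being mixed. So the sentence is true if and only if every assignment to $u_0,\dots,u_r$ extends to a mixed assignment.

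Form decimal numbers with one digit for each variable and one for each enlarged clause. Digits not mentioned below are $0$.

- Each of the two literals of each variable gets a number. It has a $1$ in the digit of that variable. Its digit for a clause is the number of occurrences of the literal in that clause.
- Each clause gets two slack numbers, each with a $1$ in the digit of that clause.

Over all these numbers, each variable digit totals $2$ and each clause digit totals $6$, so no carries occur. The total is $2T$, where $T$ has all variable digits $1$ and all clause digits $3$. A set of literal numbers can be completed by slack numbers to the sum $T$ exactly when it contains one literal of each variable and accounts for one, two or three of the four literals in each clause. Such sets are precisely the sets of true literals of mixed assignments.

Now multiply all the numbers by $D=2^{r+1}$, and add $2^i$ to the number of the literal $u_i$ for $0\le i\le r$. The added terms total $D-1<D$. Hence, for bits $b_0,\dots,b_r$, the integer $DT+\sum_i2^ib_i$ is a subset sum exactly when the assignment $u_i=b_i$ extends to a mixed one.

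Thus the sentence is true if and only if every integer from $L=DT$ to $R=DT+D-1$ is a subset sum. The new total is $2DT+D-1=L+R$, and all numbers have polynomially many digits. Proposition 5 completes the reduction. ∎
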